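\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\frB{\mathfrak{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Accelerated schemes: a short proof]{A short proof of the
expansion theorem for finite difference schemes for degenerate
parabolic equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{65M15, 35K65}
\keywords{Degenerate parabolic equations, finite differences,
Richardson's method, Yosida approximation}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gy\"ongy and
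Krylov on the expansion and Richardson acceleration of monotone finite
difference schemes for degenerate parabolic equations. For nonsymmetric
schemes the proof lowers from $3k+3$ to $2k+3$ the number of derivatives
of the data required for accuracy of order $k+1$.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with finite difference approximations $u_h$, in the
space variable, of linear second order parabolic equations in $\bR^d$
whose diffusion coefficients may vanish. Gy\"ongy and Krylov
\cite[Theorem 2.3]{GK3} proved that for monotone schemes
\begin{equation}\label{intro}
u_h=\sum_{j=0}^kh^jv_j+h^{k+1}r_h,
\end{equation}
where $v_0$ is the true solution, the $v_j$ do not depend on $h$, and
$r_h$ is bounded uniformly in $h$. Richardson's method \cite{R} then
raises the order of accuracy to $k+1$. The data are required to have
$3k+3$ bounded derivatives in general, $2k+3$ if the second order part
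of the scheme is symmetric, and $2k+2$ if, in addition, the first order
part is antisymmetric and $k$ is odd. Our Theorem \ref{thm:exp} contains
all three cases, and shows that $2k+3$ derivatives suffice without any
symmetry. The statement on acceleration is Theorem \ref{thm:rich}.

Once the $v_j$ are known to be smooth, one gets \eqref{intro} by
inserting the sum into the scheme and using stability. This step is
standard (see \cite{St}, \cite{MS}), and we carry it out as in
\cite{GK3}. The difficulty is to construct the $v_j$, which solve a
triangular system of degenerate equations, and to bound their
derivatives. In \cite{GK3} this is done one equation at a time by means
of the estimates of two earlier articles, \cite{GK1} and \cite{GK2}.
These estimates concern mixtures of derivatives and differences of $u_h$,
and hold under structural conditions that have to be verified for a
symmetrized scheme. One could appeal instead to Ole\u{\i}nik's theorem
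(\cite{Ol}, \cite{OR}, \cite[Section 3.2]{SV}), whose usual proof rests
on the smooth solvability of nondegenerate equations. Either way, each
nonsymmetric step of the recursion costs three derivatives.

We use neither route. In the system for the $v_j$ we average every
derivative in a direction $\lambda$ along that direction, with the weight
$e^{-|\theta|}/2$. Since this weight equals the absolute value of its own
derivative, the principal operator becomes a bounded operator with a
nonnegative kernel, and its quadratic form controls the averaged
derivative exactly as in the differential case. The averaged equations
are solved by iteration, and no differences have to be estimated. We then
bound all $D^\alpha v_j$ with $|\alpha|+2j\le m$ \emph{at once}, with no
induction on $\alpha$ or $j$. The third order term caused by the lack of
symmetry turns out to be of the same kind as the terms in which one
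derivative falls on a diffusion coefficient, so the general and the
symmetric cases merge. A single consequence of Gronwall's inequality,
Lemma \ref{lem:max}, gives this bound, the uniqueness of the $v_j$, and
the bound for $r_h$. No result on differential or difference equations is
quoted in the proofs.

Several ingredients are borrowed. Applying the maximum principle to a sum
of squares of derivatives is Bernstein's method. Combining it with the
inequality $|Dq|^2\le Nq$ for $q\ge0$ (see \cite{Gl}) is Ole\u{\i}nik's
idea, and Theorem \ref{thm:sys} with $k=0$ is a version of her theorem.
The method was developed for difference operators in \cite{GK1},
\cite{GK2}, and for integro-differential ones in \cite{CDV}. Lemma
\ref{lem:max} is a vector form of the maximum principle of \cite{GK1}.
The averaged second derivative is Yosida's approximation \cite{Y}, and
the uniqueness proof uses Friedrichs' commutator argument \cite{F}. Our
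contribution is the use of this averaging in Bernstein's method and the
simultaneous estimate of all the $v_j$.

Later proofs of expansions like \eqref{intro} for degenerate equations,
which also cover stochastic equations, are given in \cite{Gy} and
\cite{GG}. They rely on Sobolev space estimates, treat schemes with a
symmetric second order part, and require more than $2k+3$ derivatives.
For a recent $L_2$ treatment of Richardson's method for one-dimensional
nondegenerate operators see \cite{Ko}.

Under additional structural hypotheses, \cite{GK3} also contains results
on the derivatives of $u_h$, on bounds independent of the time interval,
and on elliptic equations. We do not reprove those results here.

\section{Formulation of the main results}

Let $h_0,T\in(0,\infty)$, $H_T=[0,T]\times\bR^d$, and let $\Lambda_1$ be
a finite subset of $\bR^d\setminus\{0\}$. Sums in $\lambda$ are taken
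over $\Lambda_1$, and $|\Lambda_1|^2=\sum_\lambda|\lambda|^2$. For
$h\in(0,h_0]$ the scheme is
\begin{equation}\label{scheme}
u_h(t,x)=g(x)+\int_0^t(L_hu_h+f)(s,x)\,ds,\qquad(t,x)\in H_T,
\end{equation}
where
$$
L_h\varphi=\sum_\lambda(h^{-1}q_\lambda+p_\lambda)
\delta_{h,\lambda}\varphi-c\varphi,\qquad
\delta_{h,\lambda}\varphi(x)=\frac{\varphi(x+h\lambda)-\varphi(x)}h,
$$
and $q_\lambda,p_\lambda,c,f$ are real functions on $H_T$.

The symbols $D_l$ and $D^\alpha$ denote derivatives in $x$. We put
$\partial_\lambda=\sum_l\lambda_lD_l$ and
$|D^n\varphi|^2=\sum_{|\alpha|=n}|D^\alpha\varphi|^2$. Let $\frB^n$ be
the space of Borel functions $\psi$ on $H_T$ that are continuous in $x$
and whose generalized derivatives in $x$ satisfy
$$
\|\psi\|_n^2:=\sup_{H_T}\sum_{|\alpha|\le n}|D^\alpha\psi|^2<\infty .
$$
The derivatives of order less than $n$ are then classical and Lipschitz
in $x$. Fix an integer $m\ge2$.

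\begin{assumption}\label{as:smooth}
The functions $q_\lambda,p_\lambda,c,f,g$ belong to $\frB^m$,
$q_\lambda\ge0$, and there are constants $M_0,\dots,M_m$ such that on
$H_T$
$$
\sum_\lambda\big(|D^nq_\lambda|^2+|D^np_\lambda|^2\big)+|D^nc|^2
\le M_n^2,\qquad n=0,\dots,m .
$$
\end{assumption}

Throughout, $N$ denotes constants depending only on $d$, $m$,
$|\Lambda_1|$, $M_0,\dots,M_m$ and $T$. The number of points in
$\Lambda_1$ does not enter, because by Cauchy's inequality
\begin{equation}\label{sums}
\sum_\lambda\big(|D^\beta q_\lambda|+|D^\beta p_\lambda|\big)|\lambda|^r
\le2M_{|\beta|}|\Lambda_1|^r,\qquad|\beta|\le m,\quad r\ge1 .
\end{equation}
As $L_h$ is bounded in the sup norm, successive approximations show that
\eqref{scheme} has exactly one bounded Borel solution.

For $i\ge0$ set
\begin{equation}\label{Li}
\cL_i=\sum_\lambda\Big(\frac{q_\lambda}{(i+2)!}\,\partial_\lambda^{i+2}
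+\frac{p_\lambda}{(i+1)!}\,\partial_\lambda^{i+1}\Big).
\end{equation}
Put $f_0=f$, $g_0=g$, and $f_j=g_j=0$ for $j\ge1$. The coefficients of
the expansion are determined by the system
\begin{equation}\label{system}
v_j(t,x)=g_j(x)+\int_0^t\Big(\sum_{i=0}^j\cL_iv_{j-i}-cv_j+f_j\Big)(s,x)\,ds,
\quad j=0,\dots,k .
\end{equation}
The equation with $j=0$ is the Cauchy problem
$$
\partial_tv_0=(\cL_0-c)v_0+f,\qquad v_0(0,\cdot)=g,
$$
which \eqref{scheme} approximates. The equations are taken in succession.
A solution of the $j$th one is a continuous function $v_j\in\frB^2$ that
satisfies it, for every $t$, in the sense of generalized functions of
$x$. In the notation of \cite{GK3}, $u^{(j)}=j!\,v_j$, $\cL=\cL_0-c$,
and $\cL^{(i)}=i!\,\cL_i$.

We will refer to two symmetry conditions:
\smallskip

(S) $\Lambda_1=-\Lambda_1$ and $q_{-\lambda}=q_\lambda$ for
$\lambda\in\Lambda_1$;

(S$^*$) condition (S) holds and $p_{-\lambda}=-p_\lambda$ for
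$\lambda\in\Lambda_1$.

\begin{theorem}\label{thm:sys}
Let $k\ge0$ be an integer and let Assumption \ref{as:smooth} hold with
$m\ge2k+2$. Then \eqref{system} has a unique solution $(v_0,\dots,v_k)$.
Moreover, $v_j\in\frB^{m-2j}$ and
\begin{equation}\label{est}
\|v_j\|_{m-2j}\le N(\|f\|_m+\|g\|_m),\qquad j=0,\dots,k .
\end{equation}
Under {\rm(S$^*$)} we have $v_j=0$ for odd $j$.
\end{theorem}

Uniqueness is proved in Section \ref{sec:uniq} and the other assertions
in Section \ref{sec:exist}. The theorem contains Theorems 2.1 and 2.2 of
\cite{GK3}, where, in the absence of (S), $m\ge3k+2$ is assumed and
$m-3j$ stands in place of $m-2j$.

The next two assumptions say that the scheme is monotone and consistent.

\begin{assumption}\label{as:mon}
On $H_T$ we have $q_\lambda+hp_\lambda\ge0$ for all $\lambda\in\Lambda_1$
and $h\in(0,h_0]$.
\end{assumption}

\begin{assumption}\label{as:cons}
On $H_T$ we have $\sum_\lambda\lambda q_\lambda=0$.
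\end{assumption}

\begin{theorem}\label{thm:exp}
Let $k\ge0$ be an integer and let Assumptions \ref{as:smooth} through
\ref{as:cons} hold. Suppose that either

{\rm(i)} $m\ge2k+3$, or

{\rm(ii)} $k$ is odd, $m\ge2k+2$, and {\rm(S$^*$)} holds.

\noindent
Then, with the functions $v_j$ of Theorem \ref{thm:sys}, for all
$h\in(0,h_0]$
\begin{equation}\label{expansion}
\sup_{H_T}\Big|u_h-\sum_{j=0}^kh^jv_j\Big|
\le Nh^{k+1}(\|f\|_m+\|g\|_m).
\end{equation}
In case {\rm(ii)} the terms with odd $j$ vanish.
\end{theorem}

The proof is given in Section \ref{sec:exp}.

\begin{remark}
Condition (S) implies Assumption \ref{as:cons}. Hence our case (i)
includes both case (i) of \cite[Theorem 2.3]{GK3}, where $m\ge3k+3$, and
its case (ii), where $m\ge2k+3$ and (S) holds. Our case (ii) is its case
(iii). The constant $N$ depends on the same quantities as there.
\end{remark}

To state the result on acceleration, define $b_0,\dots,b_k$ and, for odd
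$k=2\tilde k+1$, also $\tilde b_0,\dots,\tilde b_{\tilde k}$ by the
nonsingular Vandermonde systems
$$
\sum_{l=0}^kb_l2^{-lj}=\mathbf 1_{j=0}\quad(0\le j\le k),\qquad
\sum_{l=0}^{\tilde k}\tilde b_l4^{-lj}=\mathbf 1_{j=0}\quad
(0\le j\le\tilde k).
$$
Set $\bar u_h=\sum_lb_lu_{2^{-l}h}$ and
$\tilde u_h=\sum_l\tilde b_lu_{2^{-l}h}$. The following theorem contains
Theorems 2.5 and 2.6 of \cite{GK3}.

\begin{theorem}\label{thm:rich}
Under the assumptions of Theorem \ref{thm:exp}, for all $h\in(0,h_0]$
$$
\sup_{H_T}|\bar u_h-v_0|\le Nh^{k+1}(\|f\|_m+\|g\|_m).
$$
In case {\rm(ii)} the same bound holds for $\tilde u_h-v_0$.
\end{theorem}

\begin{proof}
Apply \eqref{expansion} with $2^{-l}h$ in place of $h$ and combine the
expansions with the weights $b_l$. The term $h^jv_j$ acquires the factor
$\sum_lb_l2^{-lj}=\mathbf 1_{j=0}$. In case (ii) only the terms
$h^{2j}v_{2j}$ with $j\le\tilde k$ are present, and with the weights
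$\tilde b_l$ they acquire the factor
$\sum_l\tilde b_l4^{-lj}=\mathbf 1_{j=0}$.
\end{proof}

\begin{example}
Take $d=1$, $\Lambda_1=\{-1,2\}$, $q_{-1}=2a$, $q_2=a$ and
$p_\lambda=c=0$, where $a\ge0$. Then $\cL_0=3aD^2$ and $\cL_1=aD^3$, and
(S) fails. If $a,f,g\in\frB^5$, then $|2u_{h/2}-u_h-v_0|=O(h^2)$
uniformly on $H_T$. The result of \cite{GK3} asks for $\frB^6$ here.
\end{example}

\section{Proof of uniqueness in Theorem \ref{thm:sys}}\label{sec:uniq}

We begin with two lemmas, which also serve in the later sections. Call
$A$ a \emph{jump operator} if
$$
AU(t,x)=\int_{\bR^d}\big(U(t,x+y)-U(t,x)\big)\,\nu(t,x,dy),
$$
where $\nu(t,x,\cdot)$ are nonnegative measures, Borel in $(t,x)$, and
$\kappa:=\sup_{H_T}\nu(t,x,\bR^d)$ is finite. Here $U$ may take values in
a Euclidean space. Put
$$
\Gamma(U)(t,x)=\int_{\bR^d}|U(t,x+y)-U(t,x)|^2\,\nu(t,x,dy),\qquad
\bar U(t)=\sup_x|U(t,x)| .
$$
The point of the first lemma is that its bound does not involve $\kappa$.

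\begin{lemma}\label{lem:max}
Let $A$ be a jump operator and let $K\ge1$ and $F\ge0$ be constants.
Suppose that $U$ and $R$ are bounded Borel functions such that on $H_T$
$$
U(t,x)=U(0,x)+\int_0^t(AU+R)(s,x)\,ds,\qquad
|R|^2\le K\big(\Gamma(U)+\bar U^2+F^2\big).
$$
Then $\bar U^2(t)\le e^{(K+1)t}\big(\bar U^2(0)+tF^2\big)$ for
$t\in[0,T]$.
\end{lemma}

\begin{proof}
The function $V=|U|^2$ is Lipschitz in $t$ uniformly in $x$, so that
$\bar U$ is continuous. We have
$$
2U\cdot AU=AV-\Gamma(U),\qquad AV\le\kappa(\bar U^2-V),
$$
$$
2U\cdot R\le KV+K^{-1}|R|^2\le\Gamma(U)+(K+1)\bar U^2+F^2 .
$$
Therefore, for every $x$ and almost every $t$,
$$
\partial_t(e^{\kappa t}V)
\le(\kappa+K+1)e^{\kappa t}\bar U^2+e^{\kappa t}F^2 .
$$
Integrate in $t$, take the supremum in $x$, and apply Gronwall's
inequality to $e^{\kappa t}\bar U^2(t)$. The result is
$$
e^{\kappa t}\bar U^2(t)\le e^{(\kappa+K+1)t}\big(\bar U^2(0)+tF^2\big),
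$$
and $e^{\kappa t}$ cancels.
\end{proof}

For $\eps\in(0,1]$ introduce the averages
$$
J_\lambda\varphi(x)=\int_\bR\varphi(x+\eps\theta\lambda)\rho(\theta)\,d\theta,
\qquad\rho(\theta)=\tfrac12e^{-|\theta|}.
$$
They commute with derivatives, do not increase the sup norm, and satisfy
\begin{equation}\label{Jclose}
|J_\lambda\varphi-\varphi|\le\eps|\lambda|\sup|D\varphi| .
\end{equation}
Let $\cL_i^\eps$ be the operator \eqref{Li} with
$J_\lambda\partial_\lambda^r$ in place of each $\partial_\lambda^r$. Add
a little diffusion to $\cL_0^\eps$ by setting
$$
A^\eps=\cL_0^\eps+\eps M_0\sum_\lambda J_\lambda\partial_\lambda^2
=\sum_\lambda\Big(\big(\tfrac12q_\lambda+\eps M_0\big)
J_\lambda\partial_\lambda^2+p_\lambda J_\lambda\partial_\lambda\Big).
$$
By \eqref{Jclose} and \eqref{sums},
\begin{equation}\label{Aclose}
|A^\eps\varphi-\cL_0\varphi|\le N\eps\|\varphi\|_3 .
\end{equation}

\begin{lemma}\label{lem:jump}
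On $\frB^3$ the operator $A^\eps$ is a jump operator, and for $U$ with
components in $\frB^3$ the corresponding form $\Gamma$ satisfies
\begin{equation}\label{gamma}
\sum_\lambda q_\lambda|J_\lambda\partial_\lambda U|^2\le2\Gamma(U).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put
$\psi_\lambda(\theta)=U(t,x+\eps\theta\lambda)-U(t,x)$. Since
$\rho'=-\rho\sgn\theta$ and $\psi_\lambda(0)=0$, integration by parts on
the two half-lines gives
\begin{align}
\eps J_\lambda\partial_\lambda U
&=\int\psi_\lambda'\,\rho\,d\theta
=\int\psi_\lambda\,\rho\sgn\theta\,d\theta,\label{first}\\
\eps^2J_\lambda\partial_\lambda^2U
&=\int\psi_\lambda''\,\rho\,d\theta
=\int\psi_\lambda'\,\rho\sgn\theta\,d\theta
=\int\psi_\lambda\,\rho\,d\theta .\notag
\end{align}
Consequently,
\begin{equation}\label{kernel}
A^\eps U=\eps^{-2}\sum_\lambda\int\psi_\lambda(\theta)
\Big[\tfrac12q_\lambda+\eps(M_0+p_\lambda\sgn\theta)\Big]
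\rho(\theta)\,d\theta .
\end{equation}
The bracket is bounded and is at least $q_\lambda/2\ge0$, because
$|p_\lambda|\le M_0$. Thus $A^\eps$ is a jump operator, and
$$
2\Gamma(U)\ge\sum_\lambda q_\lambda\,\eps^{-2}
\int|\psi_\lambda|^2\rho\,d\theta .
$$
Now \eqref{gamma} follows from \eqref{first} and Cauchy's inequality.
\end{proof}

Fix a nonnegative $\zeta\in C_0^\infty(\bR^d)$ with unit integral and
support in the unit ball. Denote by $\psi^{(\eta)}$ the convolution of
$\psi$ in $x$ with $\eta^{-d}\zeta(x/\eta)$.

\begin{proof}[Proof of uniqueness]
Since \eqref{system} is triangular, it suffices to show that $w=0$ if
$w\in\frB^2$ and $w(t)=\int_0^t(\cL_0-c)w\,ds$ in the generalized sense.
Let $\eta\in(0,1]$. For Lipschitz $a$ and bounded $\psi$,
$$
|(a\psi)^{(\eta)}-a\psi^{(\eta)}|\le\eta\sup|Da|\sup|\psi| .
$$
Also $\|w^{(\eta)}\|_3=O(1/\eta)$. Hence, by \eqref{Aclose} with
$\eps=\eta^2$, uniformly on $H_T$
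$$
\big((\cL_0-c)w\big)^{(\eta)}=(\cL_0-c)w^{(\eta)}+O(\eta)
=A^\eps w^{(\eta)}-cw^{(\eta)}+O(\eta).
$$
The integral of the left-hand side over $[0,t]$ equals $w^{(\eta)}(t,x)$
at every point. Lemma \ref{lem:max}, with $R=-cw^{(\eta)}+O(\eta)$, gives
$w^{(\eta)}=O(\eta)$. Letting $\eta\downarrow0$ we get $w=0$.
\end{proof}

\section{Proof of existence in Theorem \ref{thm:sys}}\label{sec:exist}

Fix $\eps\in(0,1]$ and replace the data $q_\lambda,p_\lambda,c,f,g$ by
$q_\lambda^{(\eps)},\dots,g^{(\eps)}$, without changing the notation. The
new data belong to every $\frB^n$. They satisfy Assumption
\ref{as:smooth} with the same constants, and $\|f\|_m$, $\|g\|_m$ do not
increase. With these data consider, for $j=0,\dots,k$, the equations
\begin{equation}\label{approx}
v_j^\eps(t)=g_j+\int_0^t\Big(A^\eps v_j^\eps
+\sum_{i=1}^j\cL_i^\eps v_{j-i}^\eps-cv_j^\eps+f_j\Big)\,ds .
\end{equation}
By \eqref{kernel}, for every $n$ the operator $A^\eps-c$ is bounded,
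uniformly in $t$, on the space of functions with $n$ bounded continuous
derivatives. So successive approximations yield $v_0^\eps,\dots,v_k^\eps$
in turn, and these belong to every $\frB^n$.

\medskip
\emph{An estimate independent of $\eps$.} Call $|\alpha|+2j$ the
\emph{weight} of $D^\alpha v_j^\eps$, and let $U$ be the vector of all
$D^\alpha v_j^\eps$, $0\le j\le k$, of weight at most $m$. Apply
$D^\alpha$ to \eqref{approx}. By the Leibniz formula,
$$
U(t)=U(0)+\int_0^t(A^\eps U+R)\,ds,
$$
where the component $(\alpha,j)$ of $R$ is a linear combination, with
coefficients depending only on $d$ and $m$, of $D^\alpha f_j$, of the
products $(D^\beta c)D^{\alpha-\beta}v_j^\eps$, and of the sums
$$
P=\sum_\lambda(D^\beta p_\lambda)\,J_\lambda W_\lambda,\qquad
Q=\sum_\lambda(D^\beta q_\lambda)\,J_\lambda\partial_\lambda W_\lambda,
\qquad
W_\lambda:=\partial_\lambda^{i+1}D^{\alpha-\beta}v_{j-i}^\eps .
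$$
Here $\beta\le\alpha$, and in $P$ and $Q$ we have $0\le i\le j$ and
$n:=|\beta|+i\ge1$. Indeed, the terms with $n=0$ and the added diffusion,
whose coefficients are constant, make up $A^\eps U$.

The derivatives occurring in $W_\lambda$ have weight
$$
(i+1)+|\alpha|-|\beta|+2(j-i)=|\alpha|+2j+1-n\le m+1-n\le m .
$$
Thus $W_\lambda=\xi_\lambda\cdot U$ for a constant vector $\xi_\lambda$
with $|\xi_\lambda|\le N|\lambda|^{i+1}$, and \eqref{sums} gives
$|P|\le N\bar U$. The products containing $c$ obey the same bound. If
$n\ge2$, then $\partial_\lambda W_\lambda$ still involves only weights at
most $m$, and $|Q|\le N\bar U$ for the same reason.

It remains to estimate $Q$ when $n=1$. In this case $|\beta|\le1$, and
therefore
$$
|D^\beta q_\lambda|\le N\sqrt{q_\lambda}.
$$
For $\beta=0$ this holds because $0\le q_\lambda\le M_0$. For $|\beta|=1$,
let $e_l$ be the $l$th basis vector and note that for all real $s$
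$$
0\le q_\lambda(t,x+se_l)
\le q_\lambda(t,x)+sD_lq_\lambda(t,x)+\tfrac12M_2s^2,
$$
whence $(D_lq_\lambda)^2\le2M_2q_\lambda$. By Cauchy's inequality and
\eqref{gamma},
$$
|Q|\le N\sum_\lambda|\lambda|^{i+1}\sqrt{q_\lambda}\,
|J_\lambda\partial_\lambda U|\le N\,\Gamma(U)^{1/2}.
$$

We have shown that $|R|^2\le N(\Gamma(U)+\bar U^2+\|f\|_m^2)$. Since
$\bar U(0)\le\|g\|_m$, Lemma \ref{lem:max} yields
\begin{equation}\label{esteps}
\|v_j^\eps\|_{m-2j}\le N(\|f\|_m+\|g\|_m),\qquad j=0,\dots,k .
\end{equation}

\medskip
\emph{Passage to the limit.} The derivatives appearing in \eqref{approx}
have weight at most $2j+2\le m$. By \eqref{esteps} the integrands are
bounded uniformly in $\eps$, so the $v_j^\eps$ are uniformly bounded and
uniformly Lipschitz in $(t,x)$. By the Arzel\`a--Ascoli theorem they
converge, locally uniformly along a sequence $\eps\downarrow0$, to
continuous functions $v_j$. These inherit the bound \eqref{esteps}, which
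gives \eqref{est}.

By \eqref{Jclose}, $J_\lambda v_j^\eps\to v_j$ locally uniformly as well.
The derivatives of $J_\lambda v_j^\eps$ of order at most $m-2j$ are
uniformly bounded, so for each $t$ they converge to those of $v_j$ weakly
in $L_2$ on every ball. The mollified data converge uniformly to the
original ones, and the added diffusion term is $O(\eps)$. Multiplying
\eqref{approx} by a test function, integrating in $x$, and using
dominated convergence in $s$, we obtain \eqref{system}.

Finally, under (S$^*$) the substitution $\lambda\to-\lambda$ in
\eqref{Li} shows that $\cL_i=0$ for odd $i$. Then the functions
$(-1)^jv_j$ also solve \eqref{system}, and by uniqueness $v_j=0$ for odd
$j$. This completes the proof of Theorem \ref{thm:sys}.\qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

Let $0\le n\le k$ and $\varphi\in\frB^{n+3}$. In $L_h\varphi$, expand
$\varphi(x+h\lambda)$ by Taylor's formula to order $n+2$ in the terms
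with $q_\lambda$, and to order $n+1$ in the terms with $p_\lambda$. The
term $h^{-1}\sum_\lambda q_\lambda\partial_\lambda\varphi$ vanishes by
Assumption \ref{as:cons}, and \eqref{sums} gives
\begin{equation}\label{taylor}
\Big|\Big(L_h+c-\sum_{i=0}^nh^i\cL_i\Big)\varphi\Big|
\le Nh^{n+1}\|\varphi\|_{n+3}.
\end{equation}

Equations \eqref{system} hold at every point of $H_T$. Indeed, if
$2j+2<m$, all terms of the $j$th equation are continuous in $x$. The only
other possibility is $j=k$ in case (ii). That equation reads $0=0$, since
$v_k=0$ and in each $\cL_iv_{k-i}$ either $i$ or $k-i$ is odd.

Multiply the $j$th equation by $h^j$, sum over $j$, and subtract from
\eqref{scheme}. For $w=u_h-\sum_{j=0}^kh^jv_j$ we get
$$
w(t,x)=\int_0^t(L_hw+G)(s,x)\,ds,\qquad
G=\sum_{j=0}^kh^j\Big(L_h+c-\sum_{i=0}^{k-j}h^i\cL_i\Big)v_j .
$$
The inequality $k-j+3\le m-2j$ holds for all $j\le k$ in case (i). In
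case (ii) it holds for $j\le k-1$, while $v_k=0$. Hence \eqref{taylor}
with $n=k-j$, together with \eqref{est}, gives
$$
|G|\le Nh^{k+1}(\|f\|_m+\|g\|_m).
$$
By Assumption \ref{as:mon}, $L_h+c$ is a jump operator: its measure has
the mass $h^{-2}(q_\lambda+hp_\lambda)\ge0$ at the point $h\lambda$.
Lemma \ref{lem:max} with $U=w$, $R=G-cw$ and $F=\sup|G|$ now yields
\eqref{expansion}. The vanishing of the odd terms in case (ii) is part of
Theorem \ref{thm:sys}.\qed

\begin{thebibliography}{99}

\bibitem{CDV} X. Cabr\'e, S. Dipierro and E. Valdinoci,
\emph{The Bernstein technique for integro-differential equations},
arXiv:2010.00376.

\bibitem{F} K.O. Friedrichs, \emph{The identity of weak and strong
extensions of differential operators}, Trans. Amer. Math. Soc., Vol. 55
(1944), 132--151.

\bibitem{GG} M. Gerencs\'er and I. Gy\"ongy, \emph{Finite difference
schemes for stochastic partial differential equations in Sobolev spaces},
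arXiv:1308.4614.

\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier, Vol. 13 (1963), 203--210.

\bibitem{Gy} I. Gy\"ongy, \emph{On stochastic finite difference schemes},
arXiv:1309.7610.

\bibitem{GK1} I. Gy\"ongy and N.V. Krylov, \emph{First derivatives
estimates for finite-difference schemes}, Math. Comp., Vol. 78 (2009),
2019--2046; arXiv:0802.1180.

\bibitem{GK2} I. Gy\"ongy and N.V. Krylov, \emph{Higher order derivative
estimates for finite-difference schemes for linear elliptic and parabolic
equations}, Methods Appl. Anal., Vol. 16 (2009), 187--216;
arXiv:0805.3149.

\bibitem{GK3} I. Gy\"ongy and N.V. Krylov, \emph{Accelerated finite
difference schemes for second order degenerate elliptic and parabolic
problems in the whole space}, Math. Comp., Vol. 80 (2011), 1431--1458;
arXiv:0905.3299.

\bibitem{Ko} C.E. Koudjinan, \emph{(Super-)fast convergence rates for
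Chernoff approximations via centered differences and Richardson
extrapolation}, arXiv:2610.16094.

\bibitem{MS} G.I. Marchuk and V.V. Shaidurov, Difference methods and
their extrapolations, Springer, New York, 1983.

\bibitem{Ol} O.A. Ole\u{\i}nik, \emph{On the smoothness of solutions of
degenerating elliptic and parabolic equations}, Dokl. Akad. Nauk SSSR,
Vol. 163 (1965), 577--580.

\bibitem{OR} O.A. Ole\u{\i}nik and E.V. Radkevi\v{c}, Second order
equations with nonnegative characteristic form, Plenum Press, New York,
1973.

\bibitem{R} L.F. Richardson, \emph{The approximate arithmetical solution
by finite differences of physical problems involving differential
equations}, Philos. Trans. Roy. Soc. London, Ser. A, Vol. 210 (1911),
307--357.

\bibitem{St} G. Strang, \emph{Accurate partial difference methods II.
Non-linear problems}, Numer. Math., Vol. 6 (1964), 37--46.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, Multidimensional diffusion
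processes, Springer, Berlin, 1979.

\bibitem{Y} K. Yosida, \emph{On the differentiability and the
representation of one-parameter semi-group of linear operators}, J. Math.
Soc. Japan, Vol. 1 (1948), 15--21.

\end{thebibliography}
\end{document}
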